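\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[vmargin=3.2cm, hmargin=3.4cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\conf}{\mathrm{Conf}_A(\RR^n)}

\title{Configuration spaces and $\Theta_n$: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short proof of the theorem of Ayala and Hepworth that Joyal's category $\Theta_n$ models the configuration spaces of $\RR^n$.
The proof consists of one induction on $n$ and a pair of explicit, mutually inverse homotopy equivalences.
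\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction:Section}

Joyal's categories $\Theta_n$ do for $n$-categories what the simplex category $\Delta$ does for ordinary categories~\cite{Joyal}.
They underlie Rezk's model of $(\infty,n)$-categories~\cite{Rezk}, and Berger, who described them as iterated wreath products of $\Delta$, used them to model $n$-fold loop spaces~\cite{Berger}.
Ayala and Hepworth showed that they also determine the homotopy types of the configuration spaces of $\RR^n$~\cite{AH}.
Our aim is to give a simpler proof of that result.

The statement needs a little notation.
Let $A$ be a finite set, let $n\geqslant 1$, and let $\gamma_n\colon\Theta_n\to\Gamma$ be the assembly functor to Segal's category, which is recalled in section~\ref{Theta:Section}.

\begin{definition*}
An object of $\Theta_n(A)$ is an object $S$ of $\Theta_n$ together with a bijection $\sigma\colon A\to\gamma_n(S)$.
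A morphism $(S,\sigma)\to(T,\tau)$ is a morphism $f\colon S\to T$ of $\Theta_n$ such that $\gamma_n(f)\circ\sigma=\tau$ in $\Gamma$.
(Our $\sigma$ is the inverse of the one in~\cite{AH}.)
\end{definition*}

\begin{definition*}
A \emph{configuration} is an injection $A\to\RR^n$.
The configurations form an open subspace $\conf$ of the Euclidean space $(\RR^n)^A$.
\end{definition*}

The symmetric group $\Sigma_A$ acts on both by relabelling.

\begin{theorem*}[Ayala--Hepworth]
There is a $\Sigma_A$-equivariant homotopy equivalence
\[B(\Theta_n(A))\simeq\conf.\]
\end{theorem*}

Apart from the cell structure of a classifying space, we use two facts from homotopy theory.
A category with a terminal object has contractible classifying space, and a map from a sphere to a contractible space extends over the disc.
Everything else is proved below.

Here is an outline.
By its construction, $\gamma_n(S)$ is a set of $n$-tuples of positive integers.
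So the labelling $\sigma$ of an object of $\Theta_n(A)$ is already a configuration, and linear interpolation will give a map $\Phi\colon B(\Theta_n(A))\to\conf$.
To go back, we attach to each configuration $y$ a closed convex cone $C(y)\subset(\RR^n)^A$.
These cones form a finite poset $P$ under inclusion, and we prove two things about them.

\begin{TheoremA}
There is a $\Sigma_A$-equivariant map $\psi\colon\conf\to BP$ that sends each $y$ into a simplex whose vertices are cones contained in $C(y)$.
\end{TheoremA}

\begin{TheoremB}
For each configuration $y$ there is an object $T_y$ of $\Theta_n(A)$ that receives exactly one morphism from $(S,\sigma)$ if $\sigma\in C(y)$, and no morphism otherwise.
\end{TheoremB}

Theorem~B provides a functor $P\to\Theta_n(A)$, and following $\psi$ by its realisation gives the homotopy inverse of $\Phi$.

Theorem~A is proved by writing down a formula.
The cones $C(y)$ are the closures of the Fox--Neuwirth cells~\cite{FoxNeuwirth}, and $P$ is the poset of $n$-orderings of~\cite{AH}.
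The equivalence $BP\simeq\conf$ is contained in \cite[Theorem~3.14]{BFSV}.
It is derived in~\cite{AH} by comparing a colimit with a homotopy colimit, using a Reedy cofibrancy argument.
Blagojevi\'c and Ziegler \cite[Section~3]{BlagojevicZiegler} obtain it by specialising the cell complexes that Bj\"orner and Ziegler built for subspace arrangements~\cite{BjornerZiegler}.
The formula for $\psi$ takes the place of these arguments.
The way we use it, with an affine map in one direction and a partition of unity in the other, is borrowed from the elementary proof of the nerve theorem for convex sets; see \cite[Section~3]{BKRR}.
Our last step is the usual proof of the carrier lemma~\cite{Walker}, a lemma developed further for posets in~\cite{deSilva}.

Theorem~B is a relative of the central result in section~5 of~\cite{AH}, which classifies the active morphisms into a healthy tree by a branching condition, in three separate inductions.
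The tree $T_y$ appears there as well, as does the idea of going beyond bijections in order to carry out an induction.
Our simplification is to construct $T_y$ and verify its universal property in the same step.
The cone $C(y)$ obeys the same recursion as the wreath product, so that this step is a count of monotone maps $[s]\to[t]$.
We need neither the classification nor the subsequent pruning of unhealthy trees.
Cepek~\cite{Cepek} has extended the main theorem to the Ran space, using exit-path $\infty$-categories of stratified spaces; we do not address that extension.

Section~\ref{Cones:Section} introduces the cones and proves Theorem~A.
Section~\ref{Theta:Section} recalls $\Theta_n$, and section~\ref{Morphisms:Section} proves Theorem~B.
The main theorem is deduced in section~\ref{Homotopy:Section}.

\section{The poset of cones}
\label{Cones:Section}

We write $x_1,\ldots,x_n\colon A\to\RR$ for the coordinates of a function $x\colon A\to\RR^n$.

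\begin{definition}
Given $y\in(\RR^n)^A$, let $C(y)$ be the set of all $x\in(\RR^n)^A$, injective or not, that satisfy the following condition for each $k=1,\ldots,n$.
\begin{quotation}
$(\ast_k)$\quad If $y_i(a)=y_i(b)$ for all $i<k$, and $y_k(a)\leqslant y_k(b)$, then $x_k(a)\leqslant x_k(b)$.
\end{quotation}
Let $P$ be the set of cones $C(y)$ with $y\in\conf$, ordered by inclusion.
\end{definition}

Each $C(y)$ is cut out by some of the finitely many inequalities $x_k(a)\leqslant x_k(b)$.
So it is closed and convex, and $P$ is finite.
Clearly $y\in C(y)$, and $C(\pi y)=\pi C(y)$ for $\pi\in\Sigma_A$.

\begin{lemma}\label{Cones:Lemma}
Let $x\in C(y)$.
\begin{enumerate}
\item We have $C(x)\subset C(y)$.
\item If $y$ is injective, then so is $(1-t)x+ty$ for $0<t\leqslant 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $a,b$ satisfy the hypothesis of $(\ast_k)$ for $y$.
Then $x_k(a)\leqslant x_k(b)$.
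For $i<k$, applying $(\ast_i)$ to $a,b$ in both orders gives $x_i(a)=x_i(b)$.
So $a,b$ satisfy the same hypothesis for $x$, and every inequality defining $C(y)$ is among those defining $C(x)$.

(2) Given $a\neq b$, let $k$ be the first coordinate in which $y(a)$ and $y(b)$ differ, say $y_k(a)<y_k(b)$.
Then $x_k(a)\leqslant x_k(b)$, so the $k$-th coordinate of $(1-t)x+ty$ is strictly smaller at $a$ than at $b$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $d$ denote Euclidean distance in $(\RR^n)^A$.
For $C\in P$ define a continuous function on $\conf$ by
\[
w_C(y)=\prod_{D\in P,\ D\not\supset C}\max\bigl\{0,\ d(y,D)-d(y,C)\bigr\}.
\]
Thus $w_C(y)>0$ precisely when every $D\in P$ with $d(y,D)\leqslant d(y,C)$ contains $C$.
Three consequences follow.
\begin{itemize}
\item The cones $C$ with $w_C(y)>0$ form a chain, since of any two, one is at least as close to $y$ as the other.
\item They are all contained in $C(y)$, since $d(y,C(y))=0$.
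\item The cone $C(y)$ is one of them. For if $d(y,D)=0$ then $y\in D$, as $D$ is closed, and so $C(y)\subset D$ by Lemma~\ref{Cones:Lemma}(1).
\end{itemize}
Now $BP$ is the finite simplicial complex whose simplices are the chains in $P$.
We may therefore define $\psi(y)$ to be the point with barycentric coordinates $w_C(y)/\sum_{D}w_D(y)$.
This map is continuous and has the required property.
It is equivariant because $\Sigma_A$ acts by isometries.
\end{proof}

\begin{example}
Let $A=\{a,b\}$ and $n=2$.
In terms of the vector $x(b)-x(a)$, the four cones are the closed left and right half-planes and the two closed vertical rays from the origin.
So $BP$ is the boundary of a square, and $\psi$ sends the four quadrants of $\RR^2\setminus\{0\}$ to its four edges.
Note that a closed half-plane with the origin removed is not convex.
This is why we allow non-injective functions in $C(y)$, and rely on Lemma~\ref{Cones:Lemma}(2) to stay inside $\conf$.
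\end{example}

\section{The categories $\Theta_n$}
\label{Theta:Section}

This section contains only definitions.
They are Berger's~\cite{Berger}, written out explicitly and started at $n=0$.

\subsection{Segal's category}
The objects of $\Gamma$ are the finite sets~\cite{Segal}.
A morphism $X\to Y$ is a family of pairwise disjoint subsets of $Y$ indexed by $X$, and morphisms are composed by taking unions.
The isomorphisms are the bijections.

\subsection{The wreath product}
Let $\Theta_0$ be the category with one object and one morphism.
For $n\geqslant 1$, an object of $\Theta_n=\Delta\wr\Theta_{n-1}$ is a list
\[S=[s](S_1,\ldots,S_s)\]
of $s\geqslant 0$ objects of $\Theta_{n-1}$.
A morphism from $S$ to $T=[t](T_1,\ldots,T_t)$ is a monotone map $f$ from $[s]=\{0,\ldots,s\}$ to $[t]$, together with a morphism $f_{ij}\colon S_i\to T_j$ for each pair $(i,j)$ such that $f(i-1)<j\leqslant f(i)$.
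Composition is given by composing the monotone maps and setting $(gf)_{ik}=g_{jk}f_{ij}$, for the unique $j$ for which this makes sense.

Thus $\Theta_1=\Delta$.
Every isomorphism in $\Delta$ is an identity, and by induction the same holds in $\Theta_n$.

\subsection{The assembly functor}
The functor $\gamma_0\colon\Theta_0\to\Gamma$ picks out the one-point set $\RR^0$.
For $n\geqslant 1$ we have
\begin{align*}
\gamma_n(S)&=\{(i,v)\mid 1\leqslant i\leqslant s,\ v\in\gamma_{n-1}(S_i)\},\\
\gamma_n(f)(i,v)&=\{(j,w)\mid f(i-1)<j\leqslant f(i),\ w\in\gamma_{n-1}(f_{ij})(v)\}.
\end{align*}
In particular $\gamma_n(S)$ is a subset of $\RR^n$.

\begin{example}
For $S=[3]([2],[0],[1])$ in $\Theta_2$ we have $\gamma_2(S)=\{(1,1),(1,2),(3,1)\}$.
In general, if $S$ is drawn as a planar tree, then $\gamma_n(S)$ lists the addresses of the vertices at level $n$.
\end{example}

\section{Morphisms in $\Theta_n$}
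\label{Morphisms:Section}

We prove Theorem~B by induction on $n$.
The induction restricts labellings to subsets of $A$, so we allow labellings that are not bijective.

\begin{definition}
An \emph{$A$-labelled object} of $\Theta_n$ is a pair $(S,\sigma)$ in which $\sigma\colon A\to\gamma_n(S)\subset\RR^n$ is any function.
A \emph{labelled morphism} $(S,\sigma)\to(T,\tau)$ is a morphism $f\colon S\to T$ such that $\tau(a)\in\gamma_n(f)(\sigma(a))$ for all $a\in A$.
\end{definition}

If $\sigma$ and $\tau$ are bijections, then the sets $\gamma_n(f)(\sigma(a))$ are pairwise disjoint, and the condition forces them to be the singletons $\{\tau(a)\}$.
So in this case a labelled morphism is the same as a morphism of $\Theta_n(A)$, and Theorem~B is a special case of the next result.

\begin{theorem}\label{Morphisms:Theorem}
Let $n\geqslant 0$ and let $y\colon A\to\RR^n$ be injective, with $A$ nonempty if $n=0$.
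There is an $A$-labelled object $T_y=(T,\tau)$, with $\tau$ bijective, such that every $A$-labelled object $(S,\sigma)$ has exactly one labelled morphism to $T_y$ if $\sigma\in C(y)$, and none otherwise.
\end{theorem}

\begin{proof}
If $n=0$ then $A$ is a point and the claim is trivial.
Let $n\geqslant 1$, and write $x=(x_1,x')$ to separate the first coordinate of a function $x\colon A\to\RR^n$ from the others.

Let $A_1,\ldots,A_t$ be the nonempty fibres of $y_1$, in increasing order of the value of $y_1$.
Each $y'|_{A_j}$ is injective, so by induction it has an associated $A_j$-labelled object $(T_j,\tau_j)$ of $\Theta_{n-1}$.
Put
\[
T=[t](T_1,\ldots,T_t),\qquad \tau(a)=(j,\tau_j(a))\quad\text{for }a\in A_j.
\]
Then $\tau$ is a bijection onto $\gamma_n(T)$.
We count the labelled morphisms to $(T,\tau)$ from $(S,\sigma)$, where $S=[s](S_1,\ldots,S_s)$.

Consider first the monotone map $f\colon[s]\to[t]$.
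The labels require that $f(\sigma_1(a)-1)<j\leqslant f(\sigma_1(a))$ for $a\in A_j$.
As $f$ is monotone, this is equivalent to
\begin{equation}\label{Monotone:Equation}
j\leqslant f(i)\iff\sigma_1(a)\leqslant i
\qquad\text{for all $i\in[s]$, all $j$ and all $a\in A_j$}.
\end{equation}
Since every $A_j$ is nonempty, \eqref{Monotone:Equation} has at most one solution $f$.
If it has one, then for $a\in A_j$ and $b\in A_l$ with $j\leqslant l$ we get $j\leqslant l\leqslant f(\sigma_1(b))$, whence $\sigma_1(a)\leqslant\sigma_1(b)$.
This says that $\sigma$ satisfies $(\ast_1)$.
Conversely, if $\sigma$ satisfies $(\ast_1)$, then $\sigma_1$ takes a single value $i_j$ on $A_j$, we have $i_1\leqslant\cdots\leqslant i_t$, and $f(i)=\#\{j\mid i_j\leqslant i\}$ is a solution.

So there are no labelled morphisms unless $(\ast_1)$ holds.
When it does hold, $f$ is determined, and the pairs $(i,j)$ with $f(i-1)<j\leqslant f(i)$ are exactly the pairs $(i_j,j)$.
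What remains to be chosen is therefore, for each $j$, a labelled morphism
\[
(S_{i_j},\sigma'|_{A_j})\longrightarrow(T_j,\tau_j).
\]
By induction there is exactly one such choice if $\sigma'|_{A_j}\in C(y'|_{A_j})$ for all $j$, and none otherwise.
These conditions say precisely that $\sigma$ satisfies $(\ast_2),\ldots,(\ast_n)$.
\end{proof}

\section{The homotopy type of $\Theta_n(A)$}
\label{Homotopy:Section}

For $C\in P$, let $\Theta_C$ be the full subcategory of $\Theta_n(A)$ on the objects $(S,\sigma)$ with $\sigma\in C$.

\subsection{The two maps}

\begin{lemma}\label{Terminal:Lemma}
\leavevmode
\begin{enumerate}
\item If there is a morphism $(S,\sigma)\to(R,\rho)$ in $\Theta_n(A)$, then $\sigma\in C(\rho)$.
\item Each $\Theta_C$ has a unique terminal object $F(C)$, and these objects define an equivariant functor $F\colon P\to\Theta_n(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
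(1) Theorem~B gives a morphism $(R,\rho)\to T_\rho$.
Hence there is a morphism $(S,\sigma)\to T_\rho$, and Theorem~B shows that $\sigma\in C(\rho)$.

(2) Let $C=C(y)$.
Since $T_y$ has a morphism to itself, Theorem~B shows that it lies in $\Theta_C$ and is terminal there.
It is the only terminal object because all isomorphisms are identities.
If $C\subset D$ then $F(C)$ lies in $\Theta_D$, so there is a unique morphism $F(C)\to F(D)$.
Functoriality and equivariance follow from uniqueness.
\end{proof}

Define $\Phi\colon B(\Theta_n(A))\to(\RR^n)^A$ on the simplex $(S^0,\sigma^0)\to\cdots\to(S^q,\sigma^q)$ by
\[
\Phi(t_0,\ldots,t_q)=t_0\sigma^0+\cdots+t_q\sigma^q.
\]
This formula respects faces and degeneracies, so $\Phi$ is a continuous equivariant map.
Its values are configurations.
Indeed, every point can be written with $t_q>0$, and all the $\sigma^i$ lie in the convex set $C(\sigma^q)$ by Lemma~\ref{Terminal:Lemma}(1), so Lemma~\ref{Cones:Lemma}(2) applies.
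We now have equivariant maps
\[
\Phi\colon B(\Theta_n(A))\longrightarrow\conf,
\qquad
\Psi=BF\circ\psi\colon\conf\longrightarrow B(\Theta_n(A)).
\]
For every $C\in P$ they satisfy
\begin{equation}\label{Carried:Equation}
\Phi(B\Theta_C)\subset C\cap\conf,
\qquad
\Psi(C\cap\conf)\subset B\Theta_C.
\end{equation}
The first inclusion holds because $C$ is convex.
For the second, let $y\in C$ be a configuration, so that $C(y)\subset C$.
By Theorem~A, $\psi(y)$ lies in a simplex whose vertices are cones $D\subset C$, and $F$ sends each of these into the full subcategory $\Theta_C$.

\subsection{Proof of the main theorem}

By \eqref{Carried:Equation}, $\Phi\Psi(y)$ is a configuration lying in $C(y)$.
So by Lemma~\ref{Cones:Lemma}(2), the formula
\[(y,t)\longmapsto(1-t)\,\Phi\Psi(y)+ty\]
defines an equivariant homotopy in $\conf$ from $\Phi\Psi$ to the identity.

For the other composite, recall that the cells of $B(\Theta_n(A))$ are its nondegenerate simplices.
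For a cell $e$ with last vertex $(S,\sigma)$, put $K(e)=B\Theta_{C(\sigma)}$.
This subcomplex is contractible by Lemma~\ref{Terminal:Lemma}(2), and $\Psi\Phi$ maps it into itself by \eqref{Carried:Equation}.
By Lemma~\ref{Terminal:Lemma}(1) it contains every vertex of $e$.
Therefore it contains $e$, and by Lemma~\ref{Cones:Lemma}(1) it contains $K(e')$ for each cell $e'$ in the boundary of $e$.

We build a homotopy $H$ from the identity to $\Psi\Phi$, with $H(e\times[0,1])\subset K(e)$ for all $e$, by induction over the skeleta.
For a $q$-cell $e$, the required map on $\Delta^q\times[0,1]$ is already prescribed on the boundary sphere, where it takes values in $K(e)$.
It extends because $K(e)$ is contractible.
The group $\Sigma_A$ acts freely on the objects of $\Theta_n(A)$, hence freely on the cells, and $K(\pi e)=\pi K(e)$.
So we may choose the extension for one cell in each orbit and translate it to the others.
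Then $H$ is equivariant, and the theorem is proved.
\qed

\begin{remark}
The two intermediate theorems of~\cite{AH} can be read off from this proof.
The recursion defining $T_y=(T,\tau)$ shows that $C(\tau)=C(y)$, and that the objects $T_y$ are exactly the healthy ones, that is, the trees without leaves at levels $1,\ldots,n-1$.
So $F$ identifies $P$ with the full subcategory of healthy objects, on which the relation $\sigma\in C(\tau)$ is the branching condition.
Our Theorem~B says that $F$ is right adjoint to $(S,\sigma)\mapsto C(\sigma)$.
Hence $BF$ is a homotopy equivalence, and then so is $\psi$.
\end{remark}

\end{document}
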